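\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\Vol{\mathrm{Vol}}
\def\Var{\mathrm{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-uniqueness of extremal metrics for determinants on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang-Yang proved that the determinant of the conformal Laplacian on a closed four-manifold has an extremal metric in every conformal class whose invariant $\kappa$ is smaller than that of the round sphere, and that the extremal is unique if $\kappa\leq 0$. We show that their condition for uniqueness is sharp on every four-manifold. If $M$ carries one conformal class with $\kappa>0$, then it carries conformal classes with arbitrarily many pairwise non-isometric extremal metrics. The same holds for the determinant functional of the square of the Dirac operator. On $S^4$ such classes exist with arbitrarily small Weyl energy. As an application, we obtain open sets of conformal classes containing arbitrarily many critical metrics.
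\end{abstract}

\maketitle

\section{Introduction}

Osgood-Phillips-Sarnak \cite{OPS} proved that on a closed surface the determinant of the Laplacian singles out one metric of unit area in each conformal class, up to M\"obius maps on the sphere. The four-dimensional theory starts with a formula of Branson-\O rsted \cite{BO}. Let $(M^4,g)$ be closed and connected. Let $W$ be the Weyl tensor, with $|W|^2=W_{ijkl}W^{ijkl}$, and let $Q=\frac1{12}(-\Delta R+R^2-3|Ric|^2)$. For $g_w=e^{2w}g$ put $v(w)=\log(\Vol(g_w)/\Vol(g))$ and
\[
\begin{split}
I(w)&=4\int w|W|^2-v(w)\int |W|^2,\\
II(w)&=\int\Big((\Delta w)^2+\big(\tfrac23Rg-2Ric\big)(\nabla w,\nabla w)+4Qw\Big)-v(w)\int Q,\\
III(w)&=12\int(\Delta w+|\nabla w|^2)^2-4\int\big(w\Delta R+R|\nabla w|^2\big).
\end{split}
\]
Suppose $A$ is the conformal Laplacian $L=-\Delta+R/6$ or the square $D^2$ of the Dirac operator, and that $A$ has no kernel. If $g_w$ and $g$ have the same volume, then $\log(\det A_{g_w}/\det A_g)$ is a fixed nonzero multiple of
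\[
F_\gamma(w)=\gamma_1I(w)+\gamma_2II(w)+\gamma_3III(w).
\]
Here $\gamma=(1,-4,-\frac23)$ for $L$ and $\gamma=(7,-88,-\frac{14}3)$ for $D^2$; see for example \cite{Case}. We always assume $\gamma_2,\gamma_3<0$. An \emph{extremal metric} is a metric $g_w$ of unit volume such that $w$ maximizes $F_\gamma$. The problem is governed by the conformal invariant
\begin{equation}\label{kappa}
\kappa(g)=\int_M\Big(\frac Q2+\frac{\gamma_1}{2\gamma_2}|W|^2\Big)=2\pi^2\chi(M)-b\int_M|W|^2,\qquad b=\frac1{16}-\frac{\gamma_1}{2\gamma_2}.
\end{equation}
The second equality is the Chern-Gauss-Bonnet formula. We have $b=\frac3{16}$ for $L$ and $b=\frac9{88}$ for $D^2$, and the round sphere has $\kappa=4\pi^2$. We recall the basic result.

\begin{thm}[Chang-Yang \cite{CY}]\label{CY}
If $\kappa(g)<4\pi^2$, then $F_\gamma$ attains its maximum in $W^{2,2}(M)$. For the conformal Laplacian the extremal metric is unique when $\kappa(g)\leq0$.
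\end{thm}

Maximizers are smooth by Chang-Gursky-Yang \cite{CGY1}, and so are all critical points by Uhlenbeck-Viaclovsky \cite{UV}. Esposito-Malchiodi \cite{EM} constructed critical points when $\kappa$ is larger than $4\pi^2$ and not a multiple of it.

The uniqueness in Theorem \ref{CY} comes from convexity, which is lost when $\kappa>0$. The results we know in that range all assert uniqueness. On the round sphere the extremals are the round metrics by Branson-Chang-Yang \cite{BCY}, and Gursky \cite{G} proved that there is no other critical metric. Case \cite{Case} identified the extremals for $L$ on locally symmetric Einstein manifolds of nonnegative scalar curvature. When $\gamma_2+12\gamma_3=0$ and $\gamma_1=0$ the Euler-Lagrange equation is the $\sigma_2$-Yamabe equation, and Gursky-Streets \cite{GS} proved that its admissible solution is unique in every non-round class. Gursky-Malchiodi \cite{GM} found a second critical point on $S^4$ for the determinant of the Paneitz operator. In that case $\gamma_2$ and $\gamma_3$ have opposite signs and there is no extremal at all.

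Our interest is whether the extremal metric of Theorem \ref{CY} is unique when $0<\kappa<4\pi^2$. Our main result is that uniqueness fails on every manifold on which this range occurs. Denote
\[
\kappa^*(M)=\sup_g\kappa(g),
\]
where the supremum is taken over all smooth metrics on $M$.

\begin{thm}\label{main}
Suppose $\gamma_2,\gamma_3<0$ and $b>0$. Let $M$ be a closed connected four-manifold, let $N\geq2$, and let
\[
0<k_1<k_2<\min\{4\pi^2,\kappa^*(M)\}.
\]
Then there is a smooth metric $g$ on $M$ with $k_1<\kappa(g)<k_2$ whose conformal class contains $N$ pairwise non-isometric extremal metrics. Moreover $g$ can be chosen such that $\ker L_g=0$.
\end{thm}

\begin{rmk}
The last assertion means that for the conformal Laplacian the $N$ metrics are extremals of the determinant itself. For the Dirac operator we do not discuss the kernel, and the statement concerns the functional $F_\gamma$. Some references give $\gamma_1=-7$ for $D^2$. This also yields $b>0$, so the sign makes no difference here.
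\end{rmk}

\begin{rmk}
The proof has two ingredients. The first is geometric. Ivan\v si\'c \cite{I1,I2} found a link of tori in $S^4$ with hyperbolic complement. A hyperbolic cusp is conformal to a flat cylinder, and the shape of the cross-section can be changed along a long cylinder at almost no cost in Weyl energy. We use this to attach $N$ long flat arms to any four-manifold, while changing $\kappa$ as little as we like.

The second ingredient is analytic. When $\kappa>0$, energy estimates force the volume of an extremal metric far out into the arms. The second variation at an extremal is a weighted Poincar\'e inequality for its volume measure. Gursky-Streets \cite{GS} prove an inequality of this kind for the $\sigma_2$-functional and deduce uniqueness. Here the inequality holds by extremality, and it forbids the volume to be shared by two arms. So each extremal selects one arm. A topological argument then gives lengths for which every arm is selected.
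\end{rmk}

Since $\kappa^*(S^4)=4\pi^2$, we can take $k_1$ close to $4\pi^2$ on the sphere. By \eqref{kappa} this gives the following.

\begin{cor}
For every $N$ and every $\epsilon>0$ there is a conformal class on $S^4$ with $\int|W|^2<\epsilon$ in which $\det L$ has $N$ pairwise non-isometric extremal metrics.
\end{cor}

Theorem \ref{CY} and Theorem \ref{main} together decide on which manifolds uniqueness always holds.

\begin{cor}
Let $\gamma$ be the triple of the conformal Laplacian. The following are equivalent.
\begin{enumerate}
\item Every conformal class on $M$ with $\kappa<4\pi^2$ has only one extremal metric up to isometry.
\item Every metric on $M$ satisfies $\int_M|W|^2\geq\frac{32}3\pi^2\chi(M)$, that is, $\kappa^*(M)\leq 0$.
\end{enumerate}
\end{cor}

A tie between global maxima can be broken by a perturbation, but the multiplicity of critical metrics persists.

\begin{thm}\label{open}
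Let $g$ be the metric constructed in Theorem \ref{main}. For every metric $g'$ in a $C^\infty$-neighborhood of $g$, the class $[g']$ contains $N$ distinct smooth metrics of unit volume which are local maxima of $F_\gamma$.
\end{thm}

\begin{rmk}
Our construction gives no information on classes of positive Yamabe constant. For the conformal Laplacian, such a class can have $\kappa>0$ only on $S^4$ and $\mathbb{RP}^4$, by the sphere theorem of Chang-Gursky-Yang \cite{CGY2}. We do not know whether the extremal is unique in the non-round positive classes on these two manifolds.
\end{rmk}

\section{Preliminary}

In this section we rewrite the functional and construct the metrics. We fix $\gamma$, $M$, $N$, $k_1$ and $k_2$ as in Theorem \ref{main}.

\subsection{The functional}
Denote $a=3\gamma_3/\gamma_2>0$ and
\[
U=\frac Q2+\frac{\gamma_1}{2\gamma_2}|W|^2-\frac a6\Delta R,\qquad \cT=\Big(\frac1{12}-\frac a6\Big)Rg-\frac14Ric.
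\]
Then $\int U=\kappa$, and both $U$ and $\cT$ vanish where $g$ is flat. Up to an additive constant, $F_\gamma/(8\gamma_2)$ equals
\begin{equation}\label{F}
\cF(w)=\cE(w)-\frac\kappa4\log\int_Me^{4w},
\end{equation}
where
\[
\cE(w)=\int_M\Big(\frac18(\Delta w)^2+\frac a2(\Delta w+|\nabla w|^2)^2+\cT(\nabla w,\nabla w)+Uw\Big).
\]
The functional $\cF$ does not change when a constant is added to $w$. Since $\gamma_2<0$, the extremal metrics correspond to the \emph{minimizers} of $\cF$. We write
\[
\cN(w)=\int_M\big((\Delta w)^2+|\nabla w|^4\big),\qquad d\mu_w=\frac{e^{4w}\,dV}{\int_Me^{4w}\,dV}.
\]
Differentiating \eqref{F} twice in the direction $\phi$, we get
\begin{equation}\label{second}
\begin{split}
\cF''(w)(\phi,\phi)=\int_M\Big(&\frac14(\Delta\phi)^2+a\big(\Delta\phi+2\langle\nabla w,\nabla\phi\rangle\big)^2+2a(\Delta w+|\nabla w|^2)|\nabla\phi|^2\\
&+2\cT(\nabla\phi,\nabla\phi)\Big)-4\kappa\,\Var_{\mu_w}(\phi),
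\end{split}
\end{equation}
where $\Var_\mu(\phi)=\int\phi^2d\mu-(\int\phi\,d\mu)^2$.

Fix $\theta\in(0,1)$ with $k_2<4\pi^2(1-\theta)$. The quadratic form $\frac\theta8x^2+\frac a2(x+y)^2$ is positive definite. Hence there is $c_0=c_0(a,\theta)>0$ such that, pointwise,
\begin{equation}\label{algebra}
\frac18(\Delta w)^2+\frac a2(\Delta w+|\nabla w|^2)^2\geq\frac{1-\theta}8(\Delta w)^2+c_0\big((\Delta w)^2+|\nabla w|^4\big).
\end{equation}
We need the sharp exponential inequality in the following form.

\begin{lemma}[Adams \cite{Adams}, Fontana \cite{Fontana}]\label{adams}
On a closed Riemannian four-manifold there is a constant $C$ such that every $u\in W^{2,2}$, with mean value $\bar u$, satisfies
\[
\log\int e^{4(u-\bar u)}\leq\frac1{8\pi^2}\int(\Delta u)^2+C.
\]
\end{lemma}

\begin{lemma}\label{compact}
Suppose $g_n\to g$ smoothly and $k_1<\kappa(g)<k_2$. Let $w_n$ have mean value zero, with $\cF_{g_n}(w_n)$ bounded above. Then a subsequence converges weakly in $W^{2,2}$ to some $w$, the measures $\mu_{w_n}$ converge to $\mu_w$ in total variation, and
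\[
\cF_g(w)\leq\liminf\cF_{g_n}(w_n).
\]
In particular, if $w_n$ minimizes $\cF_{g_n}$, then $w$ minimizes $\cF_g$.
\end{lemma}

\begin{proof}
Let $u$ have mean value zero. By \eqref{algebra}, Lemma \ref{adams} and Young's inequality,
\[
\cF_g(u)\geq\frac{c_0}2\cN(u)-C.
\]
Since $\|u\|_{W^{2,2}}^2\leq C\cN(u)$, we also have $|\cF_{g_n}(u)-\cF_g(u)|\leq\epsilon_n(1+\cN(u))$ with $\epsilon_n\to0$. Hence $w_n$ is bounded in $W^{2,2}$. Along a subsequence $w_n\to w$ weakly in $W^{2,2}$ and strongly in $W^{1,2}$.

The functions $|\nabla w_n|^2$ are bounded in $L^2$ and converge in $L^1$, so they converge weakly in $L^2$. This gives the lower semicontinuity of $\cE$. By Lemma \ref{adams} the functions $e^{4w_n}$ are bounded in $L^2$, so they converge to $e^{4w}$ in $L^1$. For the last statement, compare $w_n$ with an arbitrary fixed function and let $n\to\infty$.
\end{proof}

\subsection{The metrics}
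We call $\int|W|^2$ the \emph{Weyl energy}. It is conformally invariant. A metric on a compact manifold with boundary is called \emph{collared} if, within distance one from the boundary, it is the product of an interval and a union of flat three-tori. We use the following theorem.

\begin{thm}[Ivan\v si\'c \cite{I1,I2}]\label{link}
The standard smooth $S^4$ is obtained from a complete hyperbolic four-manifold of finite volume, with five cusps whose cross-sections are three-tori, by truncating the cusps and gluing a copy of $T^2\times D^2$ to each boundary component.
\end{thm}

Fillings of this kind were used by Anderson \cite{Anderson} to construct Einstein metrics. Since we only need to control the Weyl energy, the following elementary operations are enough. The last one is due to Kobayashi \cite{Kobayashi}.

\begin{lemma}\label{operations}
Let $\epsilon>0$.
\begin{enumerate}
\item Given translation invariant metrics $h_0,h_1$ on $T^3$, there is a collared metric on $T^3\times[0,1]$ with boundary metrics $h_0,h_1$ and Weyl energy less than $\epsilon$.
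\item Let $S$ be a compact surface whose metric is a product within distance one from the boundary. Let $T^2_r$ be the square torus of side $r$. Then $T^2_r\times S$ has Weyl energy less than $\epsilon$ for small $r$.
\item By changing a metric inside a flat open set, one can increase its Weyl energy by any prescribed amount.
\item The connected sum of a Riemannian four-manifold with a locally conformally flat one can be formed by changing the metrics only in small balls, in such a way that the Weyl energy changes by less than $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $h(s)$ be a path of translation invariant metrics from $h_0$ to $h_1$, constant near its ends. Take $dt^2+h(t/\ell)$ on $T^3\times[0,\ell]$. The curvature is $O(\ell^{-2})$ and the volume is $O(\ell)$, so the Weyl energy is $O(\ell^{-3})$.

In (2) the curvature does not depend on $r$ and the volume is $O(r^2)$.

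For (3), take a metric on a ball which is Euclidean near the boundary and is not conformally flat. The segment joining it to the Euclidean metric realizes every sufficiently small Weyl energy. Now insert finitely many disjoint rescaled copies of such metrics.

For (4), in normal coordinates we have $g_{ij}=\delta_{ij}+O(|x|^2)$. Cutting off the error at radius $r$ keeps the curvature bounded, makes $g$ flat near the origin, and changes the Weyl energy by $O(r^4)$. Two conformally flat punctured balls are then glued by an inversion.
\end{proof}

For a collared manifold $Y$, let $Y^\infty$ be the complete manifold obtained by attaching half-infinite flat cylinders to its boundary.

\begin{prop}\label{cores}
There is a flat three-torus $\Sigma$ with the following property. For every $\eta>0$ there are connected collared manifolds $Y_0,Y_1,\dots,Y_N$, with Weyl energies $e_0,e_1,\dots,e_N$, such that:
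\begin{enumerate}
\item $\partial Y_0$ consists of $N$ copies of $\Sigma$. For $j\geq1$, $Y_j$ is diffeomorphic to $T^2\times D^2$ and $\partial Y_j=\Sigma$. Gluing $Y_j$ to the $j$-th boundary component of $Y_0$ for each $j$ gives a manifold diffeomorphic to $M$.
\item $k_1<2\pi^2\chi(M)-b(e_0+\dots+e_N)<k_2$, and $e_j<\eta$ for $j\geq1$.
\item Different subsets $J\subset\{0,\dots,N\}$ have different sums $\sum_{m\in J}e_m$.
\item The equation $L\psi=0$ has no nonzero bounded solution on any $Y_m^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a metric $g_0$ on $M$ with $\kappa(g_0)>k_2$. Let $X$ be the truncated hyperbolic manifold of Theorem \ref{link}. A cusp metric $t^{-2}(dt^2+h)$ is conformal to $dt^2+h$. So, if the cusps are truncated far enough out, $X$ has a collared locally conformally flat metric. Every diffeomorphism of $T^3$ is isotopic to a linear one \cite{Waldhausen}, hence we may assume that the gluing maps in Theorem \ref{link} are linear.

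Let $S$ be a disc with $N$ holes. Give $S$ and $D^2$ metrics which are products near the boundary, with all boundary circles of length one. We also require $D^2$ to contain an open piece of the unit sphere.

Form $M\#X$ by Lemma \ref{operations}(4). Attach $T^2_r\times D^2$ to four of its boundary components, and attach $T^2_r\times S$ to the fifth along the outer circle of $S$. In each case insert a cylinder from Lemma \ref{operations}(1) to match the flat metrics. Call the result $Y_0$, and put $\Sigma=T^2_r\times S^1$. We make all these choices so that $2\pi^2\chi(M)-be_0>k_2$. From now on $r$, and hence $\Sigma$, is fixed.

Given $\eta$, let $Y_j$ be $T^2_{r'}\times D^2$, followed by a cylinder from Lemma \ref{operations}(1) which joins $T^2_{r'}\times S^1$ to $\Sigma$. Its Weyl energy can be made as small as we like. We arrange that $e_j<\eta$ and $2\pi^2\chi(M)-b\sum e_m>k_2$. The pieces $Y_j$ fill the holes of $S$, so the glued manifold is $M\#S^4\cong M$. This proves (1).

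After lengthening the collars, every $Y_m$ contains a flat open set at distance greater than one from its boundary. By Lemma \ref{operations}(3) we increase $e_0$ until (2) holds. We then increase all the $e_m$ slightly to achieve (3). Conditions (2) and (3) are open. Each $Y_m$ contains an open piece of $\R^2\times S^2$, so by Lemma \ref{generic} in the Appendix an arbitrarily small further perturbation gives (4).
\end{proof}

We call $Y_0,\dots,Y_N$ the \emph{cores}. Let $\Lambda$ be large, and let $\tau$ range over the simplex
\[
\mathcal S=\{\tau\in\R^N:\tau_j\geq0,\ \tau_1+\dots+\tau_N=1\}.
\]
Define $g_\tau$ by inserting between $Y_0$ and $Y_j$ the flat \emph{neck}
\[
\Sigma\times[0,\ell_j],\qquad \ell_j=\sqrt\Lambda+\Lambda\tau_j\leq 2\Lambda,
\]
with coordinate $t$ vanishing at $Y_0$. The \emph{arm} $Z_j$ is the union of this neck and $Y_j$. We reparametrize the necks so that $g_\tau$ is a smooth family of metrics on $M$ and the sets $Z_j$ do not depend on $\tau$.

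By \eqref{kappa}, the number $\kappa=\kappa(g_\tau)$ lies in $(k_1,k_2)$ and is independent of $\Lambda$ and $\tau$. The double of $Y_j$ has Euler characteristic zero for $j\geq 1$. Applying \eqref{kappa} to the double, we get
\begin{equation}\label{charge}
\int_{Y_j}U=-be_j\in(-b\eta,0].
\end{equation}

\section{A priori estimates}

In this section we locate the volume of the extremal metrics in $[g_\tau]$, and then prove the main theorems. All quantities are computed with respect to $g_\tau$.

{\bf Convention:} We write $|\Sigma|$ for the volume of $\Sigma$ and put
\[
s=\Big(\frac{k_1}{a|\Sigma|}\Big)^{1/3},\qquad\sigma=\frac{k_1s}{2N},\qquad C_0=2c_0^{-1/3}(Nb)^{4/3}|\Sigma|^{-1/3}.
\]
These numbers do not depend on $\eta$. We fix $\eta>0$ such that
\begin{equation}\label{eta}
C_0\eta^{4/3}\leq\frac\sigma2,
\end{equation}
and then we fix cores as in Proposition \ref{cores}. The letter $C$ denotes a constant which may depend on the cores, but not on $\Lambda$, $\tau$ or $w$. Likewise $o(1)$ denotes a quantity which tends to zero as $\Lambda\to\infty$, uniformly in $\tau$ and in the extremal considered.

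\subsection{Energy estimates}
First we bound the minimum from above. This is where $\kappa>0$ enters.

\begin{prop}\label{upper}
We have $\min\cF\leq-\sigma\Lambda+C$.
\end{prop}

\begin{proof}
Choose $j$ with $\tau_j\geq1/N$, so that $\ell_j\geq\Lambda/N$. Let $\rho$ be a smooth function on $[0,\ell_j]$ with $|\rho'|+|\rho''|\leq C$ which is zero near $0$, is constant near $\ell_j$, and has $\rho'=1$ on $[1,\ell_j-1]$. Let $w=s\rho(t)$ on the $j$-th neck, and extend it by constants.

Then $w=s\ell_j+O(1)$ on $Y_j$, and $\Delta w=0$ for $1\leq t\leq\ell_j-1$. Using \eqref{charge}, we have
\[
\cE(w)\leq\frac a2|\Sigma|s^4\ell_j+C=\frac{k_1s}2\ell_j+C,\qquad\log\int_Me^{4w}\geq4s\ell_j-C.
\]
Since $\kappa>k_1$, it follows that $\cF(w)\leq-\frac12k_1s\ell_j+C\leq-\sigma\Lambda+C$.
\end{proof}

Define the \emph{depth} $d$ on $M$ by $d=0$ on $Y_0$, $d=t$ on the necks, and $d=\ell_j$ on $Y_j$ for $j\geq 1$. A \emph{block} is either a core or a piece $\Sigma\times[t,t+1]$ of a neck. For a block $B$ put $d_B=\min_Bd$, and let $B'$ be the set of points within distance one of $B$.

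Every $B'$ is isometric to one of finitely many domains in a fixed closed manifold, namely $M$ with all necks of length three. So the Poincar\'e and trace inequalities on $B'$ hold with uniform constants. We also note that $M$ is covered by at most $C\Lambda$ blocks.

\begin{lemma}\label{lower}
For every $w\in W^{2,2}(M)$ and every block $B$,
\[
\frac{c_0}2\cN(w)+\frac\kappa4\log\mu_w(B)\leq\cF(w)+\frac\sigma2\Lambda+C(1+d_B).
\]
\end{lemma}

\begin{proof}
Let $w_B$ be the mean value of $w$ on $B'$, and let $x=\|\nabla w\|_{L^4(M)}$. We may assume that $w_{Y_0}=0$.

Let $m_j(t)$ be the mean value of $w$ on the slice $\Sigma\times\{t\}$ of the $j$-th neck. By H\"older's inequality,
\[
|m_j(t)-m_j(0)|\leq|\Sigma|^{-1/4}t^{3/4}x.
\]
The trace and Poincar\'e inequalities give $|m_j(0)|\leq Cx$, and $|w_B-m_j(d_B)|\leq Cx$ for $B\subset Z_j$. Hence for every block
\begin{equation}\label{chain}
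|w_B|\leq|\Sigma|^{-1/4}d_B^{3/4}x+Cx.
\end{equation}

Next we estimate $\cE$. Since $U$ and $\cT$ are supported in the cores, we have $\int\cT(\nabla w,\nabla w)\geq-Cx^2$. By \eqref{charge} and \eqref{chain},
\[
\begin{split}
\int_MUw&=\sum_{m=0}^N\int_{Y_m}U(w-w_{Y_m})-b\sum_{j=1}^Ne_jw_{Y_j}\\
&\geq-Cx-Nb\eta|\Sigma|^{-1/4}(2\Lambda)^{3/4}x.
\end{split}
\]
By Young's inequality and \eqref{eta},
\[
Nb\eta|\Sigma|^{-1/4}(2\Lambda)^{3/4}x\leq\frac{c_0}4x^4+C_0\eta^{4/3}\Lambda\leq\frac{c_0}4x^4+\frac\sigma2\Lambda.
\]
Together with \eqref{algebra} this gives
\begin{equation}\label{Elower}
\cE(w)\geq\frac{1-\theta}8\int_M(\Delta w)^2+\frac{3c_0}4\cN(w)-C(x+x^2)-\frac\sigma2\Lambda.
\end{equation}

Now we estimate the volume of $B$. Choose $\delta>0$ with $k_2(1+\delta)\leq4\pi^2(1-\theta)$. Let $\xi:M\to[0,1]$ be a cutoff function supported in $B'$ and equal to one on $B$, and put $u=\xi(w-w_B)$. Then
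\[
\Delta u=\xi\Delta w+2\langle\nabla\xi,\nabla w\rangle+(w-w_B)\Delta\xi.
\]
By the Poincar\'e inequality on $B'$,
\[
\int(\Delta u)^2\leq(1+\delta)\int_M(\Delta w)^2+Cx^2,\qquad\int|u|\leq Cx.
\]
We apply Lemma \ref{adams} to $u$ on the fixed closed manifold which contains $B'$. Using \eqref{chain} and the choice of $\delta$, we obtain
\begin{equation}\label{Vupper}
\frac\kappa4\log\int_Be^{4w}\leq\frac{1-\theta}8\int_M(\Delta w)^2+C\big(1+x+x^2+d_B^{3/4}x\big).
\end{equation}

Subtract \eqref{Vupper} from \eqref{Elower}. Since $C(x+x^2+d_B^{3/4}x)\leq\frac{c_0}4x^4+C'(1+d_B)$, we get
\[
\cE(w)-\frac\kappa4\log\int_Be^{4w}\geq\frac{c_0}2\cN(w)-\frac\sigma2\Lambda-C(1+d_B).
\]
The left hand side is $\cF(w)-\frac\kappa4\log\mu_w(B)$. This completes the proof.
\end{proof}

\subsection{Volume estimates}
We now show that the volume of an extremal metric lies deep inside the arms.

\begin{prop}\label{deep}
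There is $\epsilon>0$, independent of $\Lambda$ and $\tau$, such that every minimizer $w$ of $\cF$ satisfies
\[
\cN(w)\leq C\Lambda,\qquad\mu_w(\{d\leq\epsilon\Lambda\})=o(1).
\]
\end{prop}

\begin{proof}
By Proposition \ref{upper} and Lemma \ref{lower}, there is $C_1$ such that for every block
\begin{equation}\label{key}
\frac{c_0}2\cN(w)+\frac\kappa4\log\mu_w(B)\leq-\frac\sigma2\Lambda+C_1(1+d_B).
\end{equation}
Some block has $\mu_w(B)\geq(C\Lambda)^{-1}$, and every block has $d_B\leq2\Lambda$. This gives the bound on $\cN(w)$.

Take $\epsilon=\sigma/(8C_1)$. If $d_B\leq\epsilon\Lambda$ and $\Lambda$ is large, the right hand side of \eqref{key} is at most $-\sigma\Lambda/4$. Hence $\mu_w(B)\leq e^{-\sigma\Lambda/\kappa}$. The set $\{d\leq\epsilon\Lambda\}$ is covered by at most $C\Lambda$ such blocks.
\end{proof}

Denote $D_j=Z_j\cap\{d>\epsilon\Lambda\}$. This set is empty when $\ell_j\leq\epsilon\Lambda$. Fix a smooth nondecreasing function $\zeta:\R\to[0,1]$ with $\{\zeta=0\}=(-\infty,\frac13]$ and $\{\zeta=1\}=[\frac23,\infty)$. When $\ell_j>\epsilon\Lambda$, define
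\[
\phi_j=\zeta\Big(\frac d{\epsilon\Lambda}\Big)\ \text{ on }Z_j,\qquad\phi_j=0\ \text{ on }M\setminus Z_j.
\]
This function is smooth and equals one on $D_j$. Its gradient is supported in the $j$-th neck, and
\begin{equation}\label{cutoff}
|\nabla\phi_j|\leq C\Lambda^{-1},\qquad|\Delta\phi_j|\leq C\Lambda^{-2}.
\end{equation}

\begin{lemma}\label{onearm}
For every minimizer $w$ of $\cF$ there is an index $j$ such that $\mu_w(D_j)=1-o(1)$.
\end{lemma}

\begin{proof}
Put $p_j=\mu_w(D_j)$. By Proposition \ref{deep} we have $\sum_jp_j=1-o(1)$. So it is enough to prove that $p_j(1-p_j)=o(1)$ for each $j$. We may assume that $\ell_j>\epsilon\Lambda$.

Outside $\{d\leq\epsilon\Lambda\}$ the function $\phi_j$ is the characteristic function of $D_j$. Hence
\[
\Var_{\mu_w}(\phi_j)=p_j(1-p_j)+o(1).
\]
Since $w$ is a minimizer, $\cF''(w)(\phi_j,\phi_j)\geq0$. The tensor $\cT$ vanishes on the support of $\nabla\phi_j$, and this support has volume at most $C\Lambda$. By \eqref{second}, \eqref{cutoff} and Proposition \ref{deep},
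\[
4\kappa\,\Var_{\mu_w}(\phi_j)\leq\frac C{\Lambda^2}\int_{\mathrm{supp}\,\nabla\phi_j}\big(1+|\Delta w|+|\nabla w|^2\big)\leq\frac C{\Lambda^2}\big(\Lambda+\cN(w)\big)\leq\frac C\Lambda.
\]
Since $\kappa>k_1>0$, this proves the lemma.
\end{proof}

For large $\Lambda$ the index $j$ in Lemma \ref{onearm} is unique, and we say that $w$ \emph{selects} the $j$-th arm. A minimizer then selects the $j$-th arm if and only if $\mu_w(Z_j)\geq\frac12$, and in that case $\mu_w(Z_j)>\frac23$.

\begin{prop}\label{noniso}
Let $\Lambda$ be large. If two minimizers for the same metric $g_\tau$ select different arms, then the corresponding extremal metrics are not isometric.
\end{prop}

\begin{proof}
Suppose $w$ selects the $j$-th arm and $\tilde w$ selects the $i$-th arm, with $i\neq j$. Suppose $f$ is an isometry from the extremal metric of $w$ to that of $\tilde w$. Then $f$ is a conformal diffeomorphism of $g_\tau$, and $f_*\mu_w=\mu_{\tilde w}$. It also preserves the measure $\nu=|W|^2dV$. This measure is supported in the cores, has bounded density, and satisfies $\nu(Y_m)=e_m$. Note that $e_m>0$, by Proposition \ref{cores}(3).

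Put $u=\phi_i\circ f$. By conformal invariance and \eqref{cutoff},
\begin{equation}\label{smallu}
\int_M|\nabla u|^4=\int_M|\nabla\phi_i|^4\leq C\Lambda^{-3}.
\end{equation}
Let $u_m$ be the mean value of $u$ on $Y_m'$. By the Poincar\'e inequality,
\[
\|u-u_m\|_{L^4(Y_m')}=o(1).
\]
The function $\phi_i$ equals one on $Y_i$ and zero on the other cores. As $f$ preserves $\nu$, the function $u$ takes only the values $0$ and $1$, $\nu$-almost everywhere. Hence each $u_m$ is within $o(1)$ of $0$ or of $1$. Moreover
\[
e_i=\int\phi_i\,d\nu=\int u\,d\nu=\sum_{m=0}^Nu_me_m+o(1).
\]
By Proposition \ref{cores}(3), this forces $u_i=1-o(1)$, and $u_m=o(1)$ for $m\neq i$.

Consider the set $E=\{u=1\}=f^{-1}(\{\phi_i=1\})$, which is connected. It meets $Y_i$, since $u_i=1-o(1)$ and $u\in\{0,1\}$ $\nu$-almost everywhere. It also meets $D_j$, since $\mu_w(D_j)=1-o(1)$ and
\[
\mu_w(E)\geq\mu_{\tilde w}(D_i)=1-o(1).
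\]
Therefore $E$ meets every slice $\Sigma\times\{t\}$, $0\leq t\leq1$, of the $j$-th neck.

These slices lie in $Y_0'$, and $\|u\|_{W^{1,4}(Y_0')}=o(1)$ by \eqref{smallu} and $u_0=o(1)$. By Fubini's theorem, the $W^{1,4}$ norm of $u$ on one of the slices is $o(1)$. Since $\dim\Sigma=3$, we have $W^{1,4}(\Sigma)\subset C^0(\Sigma)$. So $u<1$ everywhere on that slice when $\Lambda$ is large. This is a contradiction.
\end{proof}

\subsection{Choice of the lengths and non-uniqueness}
We recall the Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM}. Let $P_1,\dots,P_N$ be closed subsets of $\mathcal S$, and suppose that every $\tau\in\mathcal S$ belongs to some $P_j$ with $\tau_j>0$. Then the sets $P_j$ have a common point.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\Lambda$ so large that the results above apply and $\sqrt\Lambda\leq\epsilon\Lambda$. Define
\[
P_j=\big\{\tau\in\mathcal S:\ \cF_{g_\tau}\text{ has a minimizer }w\text{ with }\mu_w(Z_j)\geq\tfrac12\big\}.
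\]
By Lemma \ref{compact} each $P_j$ is closed. Given $\tau$, a minimizer exists by Theorem \ref{CY}, and it selects some arm $Z_j$ by Lemma \ref{onearm}. Then $\tau\in P_j$. Since $D_j$ is not empty, we have $\ell_j>\epsilon\Lambda\geq\sqrt\Lambda$, and so $\tau_j>0$.

Hence there is a point $\tau\in P_1\cap\dots\cap P_N$. For $g=g_\tau$ we obtain minimizers $w_1,\dots,w_N$ such that $w_j$ selects the $j$-th arm. They are smooth by \cite{CGY1}. The corresponding extremal metrics are pairwise non-isometric by Proposition \ref{noniso}. Finally $\ker L_g=0$ if $\Lambda$ is large enough, by Lemma \ref{kernel} in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Fix $j$. For $g'$ close to $g$, minimize $\cF_{g'}$ among the functions with $\mu_w(Z_j)\geq\frac12$, where the measure is computed with $g'$. A minimizer exists by Lemma \ref{compact}, and $w_j$ is a competitor.

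Let $g_n\to g$, and let $u_n$ be constrained minimizers for $g_n$, of mean value zero. By Lemma \ref{compact}, a subsequence converges to a function $u$ with
\[
\cF_g(u)\leq\cF_g(w_j),\qquad\mu_u(Z_j)\geq\tfrac12.
\]
Thus $u$ is a minimizer for $g$ which selects the $j$-th arm, and so $\mu_u(Z_j)>\frac23$.

It follows that for all $g'$ close to $g$, every constrained minimizer gives mass greater than $\frac35$ to $Z_j$. The constraint is then inactive, so we have a local minimizer of $\cF_{g'}$. It is smooth by \cite{UV}. Different indices $j$ give different metrics, since the arms are disjoint.
\end{proof}

\section{Appendix}

\subsection{The kernel of the conformal Laplacian}
Gover-Hassannezhad-Jakobson-Levitin \cite{GHJL} showed that $L$ is invertible for a generic metric on a closed manifold. We need invertibility for the whole family $g_\tau$, so we adapt their variational argument to manifolds with cylindrical ends.

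\begin{lemma}\label{generic}
Let $Y$ be a connected collared manifold. Let $O\subset Y$ be an open set, away from the collar, which is isometric to a piece of $\R^2\times S^2$. After an arbitrarily small smooth change of the metric supported in $O$, the equation $L\psi=0$ has no nonzero bounded solution on $Y^\infty$.
\end{lemma}

\begin{proof}
On the flat ends a bounded solution is harmonic, hence it equals $e^{-t\sqrt{-\Delta_{\partial Y}}}$ applied to its boundary value. So bounded solutions correspond to elements of the kernel of the symmetric form on $W^{1,2}(Y)$ given by
\[
q_g(\psi,\psi)=\int_Y\Big(|\nabla\psi|^2+\frac R6\psi^2\Big)+\int_{\partial Y}\psi\sqrt{-\Delta_{\partial Y}}\,\psi.
\]
This form is Fredholm and depends smoothly on the metric.

The Bach tensor of $\R^2\times S^2$ vanishes nowhere. Indeed, the curvature is parallel, so the Bach tensor is $A^{kl}W_{ikjl}$, where $A$ is the Schouten tensor. This takes the value $\frac16$ on a unit vector tangent to the unit sphere.

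Consider the metrics which differ from the given one on a compact subset of $O$ and lie in a small open $C^\infty$-neighborhood of it. If the neighborhood is small enough, their Bach tensors also vanish nowhere on $O$. Among them choose $g$ for which $\dim\ker q_g$ is smallest.

Let $\psi\in\ker q_g$, and let $h$ be a symmetric tensor with compact support in $O\cap\{\psi\neq0\}$. By minimality and upper semicontinuity, the kernel of $q_{g+\lambda h}$ has constant dimension for small $\lambda$. Hence $\psi$ extends to a differentiable family of kernel elements, and so
\[
\frac d{d\lambda}\Big|_{\lambda=0}q_{g+\lambda h}(\psi,\psi)=0.
\]
Up to a term independent of $\lambda$, the number $6q_{g+\lambda h}(\psi,\psi)$ is the total scalar curvature of $\psi^2(g+\lambda h)$ over a neighborhood of the support of $h$. Since $h$ is arbitrary, $\psi^2g$ is Ricci flat on $O\cap\{\psi\neq0\}$.

A conformally Einstein metric in dimension four has zero Bach tensor. Therefore $\psi=0$ on $O$, and $\psi\equiv0$ by unique continuation.
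\end{proof}

\begin{lemma}\label{kernel}
If $\Lambda$ is large, then $\ker L_{g_\tau}=0$ for every $\tau\in\mathcal S$.
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda_n\to\infty$, points $\tau^{(n)}\in\mathcal S$, and corresponding solutions of $L\psi_n=0$ with $\max|\psi_n|=1$. Since $\psi_n$ is harmonic on the necks, the maximum is attained on a core. After passing to a subsequence, it is always the same core $Y_m$.

All the necks have length at least $\sqrt{\Lambda_n}$. By elliptic estimates, a subsequence of $\psi_n$ converges locally smoothly to a nonzero bounded solution on $Y_m^\infty$. This contradicts Proposition \ref{cores}(4).
\end{proof}

\subsection{Convexity when $\kappa\leq0$}
For completeness we recall why uniqueness holds in Theorem \ref{CY}. For the conformal Laplacian we have $a=\frac12$, so $\cT=-\frac14Ric$. The difference $\cF_g(w+\phi)-\cF_{g_w}(\phi)$ does not depend on $\phi$. Hence we can compute \eqref{second} with $g_w$ as the background metric. By Bochner's formula,
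\[
\cF''(w)(\phi,\phi)=\int_M\Big(\frac14(\Delta_{g_w}\phi)^2+\frac12|\nabla^2_{g_w}\phi|_{g_w}^2\Big)dV_{g_w}-4\kappa\,\Var_{\mu_w}(\phi).
\]
If $\kappa\leq0$, this is positive for every nonconstant $\phi$. So $\cF$ is strictly convex modulo constants, and it has only one critical metric of unit volume.

\end{document}
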